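\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}
\title{A Short Proof of the Bounds on Sharp Turns\\ of Planar Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\ Zhang proved that a real planar polynomial of degree $n$ cannot trace a right angle with accuracy better than $e^{-Cn^2}$, and that exponential accuracy is attainable. We give short, self-contained proofs of both statements, with the explicit bounds $25^{-n}$ and $6\cdot 3^{-n}$. The lower bound comes from picking the largest of the suitably weighted coefficients. The example comes from rationalizing $t+x^{1/m}+y^{1/m}$.

\section{Introduction}

Polynomials are the main tool in Dvir's solution of the Kakeya problem over finite fields \cite{Dvir} and in Guth's endpoint multilinear Kakeya estimate \cite{Guthendpoint}. To use them on the Euclidean Kakeya conjecture, one would like to know that a zero set which runs along a thin tube does not abruptly leave it. This led Guth \cite{Guthclass} to ask how sharply the zero set of a polynomial of given degree can turn.

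Zhang \cite{Zhang} studied the following model. For $0<\varepsilon\leq 1$, say that a real polynomial $f(x,y)$ has a \emph{turn of size $\varepsilon$} if
\begin{equation}\label{turn}
f(x, y) \left\{ \begin{array}{ll}
>0 & \text{ on } \big([\varepsilon,1]\times[-1,1]\big)\cup\big([-1,1]\times[\varepsilon,1]\big),\\[2pt]
<0 & \text{ on } [-1,-\varepsilon]^2.
\end{array} \right.
\end{equation}
His theorem is that in degree $n$ one always has $\varepsilon\gtrsim e^{-Cn^2}$, and that $\varepsilon\lesssim e^{-cn}$ is possible, where $C,c>0$ are absolute constants. We prove it in a stronger form.

\begin{Thm}\label{mainthm}
Let $n\geq 1$. If a real polynomial of degree $n$ has a turn of size $\varepsilon$, then $\varepsilon>25^{-n}$. On the other hand, some real polynomial of degree $n$ has a turn of size $\varepsilon\leq 6\cdot 3^{-n}$.
\end{Thm}

Our contribution is the proof. The exponential order is already known from complexity theory, where the same sign pattern appears as the intersection of two majority functions. There, after work of Minsky and Papert \cite{MP} and of O'Donnell and Servedio \cite{OS}, Sherstov \cite{Sherstov} obtained a degree bound of the right order. He used linear programming duality to pass from a polynomial with this sign pattern to a rational approximation of the sign function. Together with Newman's lower bound for such approximations \cite{Newman}, this gives $\varepsilon\gtrsim e^{-Cn}$, as Bun and Juvekar spell out in \cite[Section 4.1]{BJ}. In the other direction, Beigel, Reingold and Spielman \cite{BRS} built polynomials with this sign pattern out of rational approximations of Newman's type. Zhang's example has similar ingredients. The proofs below need neither duality nor rational approximation, and use no outside results.

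Our lower bound starts from the same observation as \cite{Zhang}: a monomial cannot be negative in exactly one quadrant. Zhang passes from monomials to polynomials by estimating the inradius of a Vandermonde simplex and counting complex roots in annuli. We instead write down a point at which one term of $f$ outweighs all the others together. This kind of domination is called lopsidedness in the theory of amoebas \cite{Purbhoo}. Finding it by comparing the coefficients with a fixed log-concave sequence is an idea from Wiman--Valiron theory \cite{Hayman}; see \cite{FNS} for related uses of Gaussian weights in one variable.

For the example we follow \cite{BRS} in adding a constant to approximations of $\operatorname{sgn}x$ and $\operatorname{sgn}y$. Our approximation, however, is just the odd root $x^{1/m}$. We remove the radicals by multiplying together all the conjugates. The resulting product is a classical one: it is a cyclic resultant in the terminology of \cite{Purbhoo}, and it also occurs in the honeycomb dimer model \cite{KO}. We have not seen either the weights or this product applied to the present problem.

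Throughout, degree means total degree.

\section{The lower bound for $\varepsilon$}

The first half of Theorem \ref{mainthm} will follow from a statement about finitely many values of $f$.

\begin{Lem}\label{lowerbd}
Let $f(x,y)$ be a nonzero real polynomial of degree at most $n$. Then there are $r,s\in\{1,25^{-1},\ldots,25^{-n}\}$ such that
\begin{equation}\label{four}
f(r,s)\,f(-r,s)\,f(r,-s)\,f(-r,-s)>0.
\end{equation}
\end{Lem}

\begin{proof}
Write $f=\sum_{0\leq i,j\leq n}c_{ij}x^iy^j$. Let $(a,b)$ be an index at which
\[
w_{ij}=|c_{ij}|\,5^{(n-i)^2+(n-j)^2}
\]
is largest, so that $c_{ab}\neq0$. Put $r=25^{a-n}$ and $s=25^{b-n}$. The identity $2i(a-n)-(n-i)^2=a^2-n^2-(i-a)^2$ and its analogue for $j$ and $b$ give
\[
\frac{|c_{ij}|\,r^is^j}{|c_{ab}|\,r^as^b}
=\frac{w_{ij}}{w_{ab}}\,5^{-(i-a)^2-(j-b)^2}
\leq 5^{-(i-a)^2-(j-b)^2}.
\]
Since $\sum_{k\in\mathbb{Z}}5^{-k^2}\leq 1+\frac25+2\sum_{l\geq4}5^{-l}=1.404<\sqrt2$, we obtain
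\[
\sum_{(i,j)\neq(a,b)}\frac{|c_{ij}|\,r^is^j}{|c_{ab}|\,r^as^b}
\leq\Big(\sum_{k\in\mathbb{Z}}5^{-k^2}\Big)^2-1<1.
\]
Hence $f$ has the same sign as $c_{ab}x^ay^b$ at each of the four points $(\pm r,\pm s)$. The four values of this monomial have product $(c_{ab}r^as^b)^4>0$, which proves (\ref{four}).
\end{proof}

Now suppose that $f$ has degree $n$ and a turn of size $\varepsilon\leq25^{-n}$. Then $r,s\in[\varepsilon,1]$, so by (\ref{turn}) the first three factors in (\ref{four}) are positive and the last is negative. This contradiction shows that $\varepsilon>25^{-n}$.

\section{The upper bound for $\varepsilon$}

We first give the example in odd degree.

\begin{Lem}\label{upperbd}
Let $m\geq1$ be odd and let $3^{-m}<\varepsilon\leq1$. Then some real polynomial of degree $m$ has a turn of size $\varepsilon$.
\end{Lem}

\begin{proof}
Consider the polynomial $\prod_{\zeta^m=1}\prod_{\omega^m=1}(t+\zeta u+\omega v)$ in $t,u,v$. Its factors are permuted when we conjugate the coefficients, and also when we multiply $u$ or $v$ by an $m$-th root of unity. So its coefficients are real, and every exponent of $u$ or $v$ in it is divisible by $m$. That is,
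\begin{equation}\label{norm}
\prod_{\zeta^m=1}\ \prod_{\omega^m=1}(t+\zeta u+\omega v)=P(t,u^m,v^m)
\end{equation}
for a real polynomial $P(t,x,y)$. As there are $m^2$ factors, $P$ has degree at most $m$ in $(x,y)$. The coefficient of $x^m$ is $\prod_\zeta\zeta^m=1$.

Put $\delta=\varepsilon^{1/m}>\frac13$, so that $1-\delta<2\delta$. Our example is
\[
f(x,y)=\int_{1-\delta}^{2\delta}P(t,x,y)\,dt,
\]
a real polynomial of degree exactly $m$.

To find its sign, fix real $x,y$ and let $u,v$ be their real $m$-th roots. Since $m$ is odd, the only real $m$-th root of unity is $1$. So for real $t$ the factors in (\ref{norm}) with $(\zeta,\omega)\neq(1,1)$ fall into complex conjugate pairs. Let $Q(t)$ be the product of one factor from each pair. Then
\[
f(x,y)=\int_{1-\delta}^{2\delta}(t+u+v)\,|Q(t)|^2\,dt,
\]
and $|Q(t)|^2>0$ for all but finitely many $t$, because $Q$ is a monic polynomial.

If one of $x,y$ is at least $\varepsilon$ and the other is at least $-1$, then $u+v\geq\delta-1$. Thus $t+u+v>0$ for $t>1-\delta$, and $f(x,y)>0$. If $x,y\leq-\varepsilon$, then $u+v\leq-2\delta$. Thus $t+u+v<0$ for $t<2\delta$, and $f(x,y)<0$. This proves (\ref{turn}).
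\end{proof}

Given $n\geq1$, let $m$ be whichever of $n$ and $n-1$ is odd, and apply Lemma \ref{upperbd} with $\varepsilon=2\cdot3^{-m}\leq6\cdot3^{-n}$. If $m=n-1$, multiply the example by $2+x$. This raises the degree to $n$ and changes no sign on $[-1,1]^2$. The proof of Theorem \ref{mainthm} is complete.

\end{document}
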